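\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the ergodicity of self-attracting motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ergodic theorem of Kleptsyn and Kurtzmann for a
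Brownian motion attracted to its own past by a uniformly convex potential. The
occupation measure stays close to the running average of the Gibbs measures it
generates, and the free energy shows that this average travels a finite
distance. The argument also improves the speed of convergence from
$\exp\{-a\sqrt[k+1]{\log t}\}$ to a power of~$t$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}

Let $B$ be a standard Brownian motion in $\Rd$ and let $W:\Rd\to\mathbb{R}$ be
a convex potential. The self-attracting motion started from a point $X_0$ is
the solution of
\begin{equation}\label{eq:sde}
\dd X_t=\sqrt2\,\dd B_t-\nabla W*\mu_t(X_t)\,\dd t,\qquad
\mu_t=\frac1t\int_0^t\delta_{X_s}\,\dd s,\quad \mu_0=\delta_{X_0}.
\end{equation}
The question is whether the occupation measure $\mu_t$ converges, and how fast.
If $\mu_t$ were frozen at a value $\mu$, the particle would equilibrate to the
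Gibbs measure
\[
\Pi(\mu)(\dd x):=\frac1{Z(\mu)}\,e^{-W*\mu(x)}\,\dd x,
\]
so the expected limits are the fixed points of $\Pi$. Every translate of a
fixed point is again one. Thus $\Pi$ is not a contraction, and one also has to
exclude a slow drift along the family of equilibria.

Diffusions driven by their past include the Brownian polymers of Durrett \&
Rogers~\cite{DR}. The normalized interaction was studied on compact manifolds
by Bena\"im, Ledoux \& Raimond~\cite{BLR,BR}, who compared $\mu_t$, in
logarithmic time, with the flow $\mu'=\Pi(\mu)-\mu$. Kurtzmann~\cite{AK}
extended this method to $\Rd$ in the presence of a confining potential.
For~\eqref{eq:sde}, where there is no confinement, Kleptsyn \&
Kurtzmann~\cite{KK} proved that $\mu_t$ converges almost surely to a random
translate of the granular media equilibrium of Carrillo, McCann \&
Villani~\cite{CMV}.

We know of no other proof of their theorem. Aleksian, Del Moral, Kurtzmann \&
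Tugaut~\cite{ADKT} rely on the argument of~\cite{KK} and obtain a speed of the
same form. Du, Jiang \& Li~\cite{DJL} get polynomial rates by coupling, under a
monotonicity condition that forces a single equilibrium and therefore
excludes~\eqref{eq:sde}. The deterministic flow, also called entropic
fictitious play, is known to converge exponentially for smooth energies that
are convex along mixtures~\cite{CRW}, and when $\Pi$ is a
contraction~\cite{LM}. Neither property holds here.

\subsection{Main results}

Let $\mP$ be the set of probability measures on $\Rd$ with finite moments of
all orders, and let $\mW_p$ be the Wasserstein distance of order $p$. We use
the same letter for a measure and its density.

\begin{theorem}[Main result]\label{t:main}
Assume that $W\in C^2(\Rd)$ satisfies:
\begin{itemize}
\item[1)] spherical symmetry: $W(x)$ depends only on $|x|$;
\item[2)] uniform convexity: $\nabla^2W\ge C_W I$ for some $C_W>0$;
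\item[3)] polynomial growth: $|W(x)|+|\nabla W(x)|+\|\nabla^2W(x)\|\le P(|x|)$
for some polynomial $P$, whose degree is denoted by $k$.
\end{itemize}
Then $\Pi$ has exactly one fixed point $\rho_\infty\in\mP$ of mean zero, and it
is spherically symmetric. Almost surely, there is a point $c_\infty\in\Rd$ such
that, for every $p\ge1$,
\begin{equation}\label{eq:rate}
\mW_p\bigl(\mu_t,\rho_\infty(\cdot-c_\infty)\bigr)=O(t^{-a/p})
\qquad\text{as }t\to\infty,
\end{equation}
where $a>0$ depends only on $d$, $C_W$ and $P$.
\end{theorem}

\begin{remark}
This contains the main theorem of~\cite{KK}, which has the same hypotheses.
Indeed, \eqref{eq:rate} implies weak convergence, and any negative power of $t$
decays faster than $\exp\{-a\sqrt[k+1]{\log t}\}$. Moreover, a symmetric
density that could replace $\rho_\infty$ in the limit would be a translate of
$\rho_\infty$ of mean zero, hence $\rho_\infty$ itself. We do not optimize $a$,
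nor do we treat the variant with an external potential stated in~\cite{KK}.
\end{remark}

\subsection{Outline of the proof}

\subsubsection{Discretization}
Cut the time axis into the blocks $I_j=[j^2,(j+1)^2)$, $j\ge0$, and replace the
trajectory on each block by the Gibbs measure in force when the block begins:
\begin{equation}\label{eq:def-nu}
m_n:=\mu_{n^2},\qquad \pi_n:=\Pi(m_n),\qquad
\nu_n:=\frac1{n^2}\sum_{j<n}(2j+1)\,\pi_j.
\end{equation}
Up to a small coupling error, the discrepancies on successive blocks are
martingale differences. Hence $\nu_n$ stays polynomially close to $m_n$. No
ergodic theorem inside a block is needed for this.

\subsubsection{Free energy functional}
Unlike $m_n$, the measure $\nu_n$ has a finite free energy. Let $h_n$ be the
relative entropy of $\nu_n$ with respect to $\pi_n$. Up to small errors, the
free energy drops by at least $h_n/n$ at step $n$, while its excess over the
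infimum is at most a constant times $h_n$. Together, these facts give
$\sum n^{b-1}h_n<\infty$ for some $b>0$.

\subsubsection{Conclusion}
By Pinsker's inequality, the step from $\nu_n$ to $\nu_{n+1}$ has total
variation at most $2\sqrt{h_n}/n$, which is summable. This one estimate gives
the convergence, its speed, the absence of drift and the existence
of~$\rho_\infty$.

\subsubsection{Relation to earlier arguments}
Kleptsyn and Kurtzmann smooth $\mu_t$ at an intermediate time, run an
autonomous Euler scheme from there, and control how fast it separates from the
process. To do so they build a weighted transport metric, prove Lipschitz
estimates for $\Pi$ and exponential tail bounds, and apply a deviation
inequality on every block. The drift is then handled by a second argument.
These steps disappear here, chiefly because $\nu_n$ is fed by the true measures
$m_j$, so that errors are averaged and never amplified.

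We keep three ideas from~\cite{KK}: the center of $\mu_t$ (a notion due to
Raimond~\cite{R}) moves towards the particle; the process can be coupled with a
frozen diffusion; and the free energy can be tested along a short piece of a
transport geodesic. The last device also appears in Lavenant \&
Zanella~\cite{LZ}. In~\cite{KK} it is combined with a truncation, which is
responsible for the slower speed; Lemma~\ref{l:Q} replaces that truncation. The
principle that $\delta_{X_t}-\Pi(\mu_t)$ averages out is from~\cite{BLR}, and
time-averaged moments are bounded through It\^o's formula in~\cite{AK}.
Matching mass cell by cell goes back at least to Dudley~\cite{D}, and deducing
finite length from energy dissipation is the method of
{\L}ojasiewicz~\cite{L}.

\subsection{Outline of the paper}
Section~\ref{s:prelim} contains the deterministic inequalities and
Section~\ref{s:proofs} the proof of Theorem~\ref{t:main}. The appendix checks
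that \eqref{eq:sde} has a unique global strong solution. Besides textbook
probability, the only outside result we use is the displacement convexity of
the entropy.

\section{Preliminaries}\label{s:prelim}

Subtracting a constant, we assume that $W(0)=0$. Then $W(x)\ge C_W|x|^2/2$, and
so $k\ge2$. Fix $A$ such that $W$, $|\nabla W|$ and $\|\nabla^2W\|$ are at most
$A(1+|x|)^k$. Named constants are deterministic, whereas those implicit in
$O(\cdot)$ may depend on the trajectory. We write
\[
\|\mu\|_{p,c}:=\Bigl(\int|x-c|^p\,\mu(\dd x)\Bigr)^{1/p},\qquad
\mK(c,K):=\{\mu\in\mP:\ \|\mu\|_{2k,c}\le K\}.
\]

\subsection{Transport distances}
With infima taken over all couplings $\xi\sim\mu$, $\eta\sim\nu$, let
\[
\mW_p(\mu,\nu):=\inf\,(\E|\xi-\eta|^p)^{1/p},\qquad
\mD(\mu,\nu):=\inf\E\min(|\xi-\eta|,1).
\]
The distance $\mD$ metrizes weak convergence and is at most
$\|\mu-\nu\|_{\TV}:=\sup_M|\mu(M)-\nu(M)|$. Since
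$|z|^p\le\min(|z|,1)(1+|z|)^p$ for $p\ge1$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:interp}
\mW_p(\mu,\nu)\le\bigl(1+\|\mu\|_{2p,0}+\|\nu\|_{2p,0}\bigr)\,
\mD(\mu,\nu)^{1/(2p)}.
\end{equation}

\subsection{Estimates for the measure \texorpdfstring{$\Pi(\mu)$}{Pi(mu)}}

\begin{definition}
The \emph{center} $c_\mu$ of $\mu\in\mP$ is the unique minimum point of the
uniformly convex function $W*\mu$. We abbreviate $c_t:=c_{\mu_t}$.
\end{definition}

Uniform convexity and $W\ge0$ give
\begin{equation}\label{eq:convex}
W*\mu(x)\ge\tfrac12C_W|x-c_\mu|^2,\qquad
(x-c_\mu)\cdot\nabla W*\mu(x)\ge C_W|x-c_\mu|^2.
\end{equation}
In particular, $\Pi(\mu)\in\mP$. For $p\ge2$ and $f(x)=|x-c_\mu|^p$, we get
\begin{equation}\label{eq:lyap}
\Delta f-(\nabla W*\mu)\cdot\nabla f\le p(p+d-2)f^{1-2/p}-pC_Wf\le C_p-C_Wf,
\end{equation}
where $C_p$ depends only on $p$, $d$ and $C_W$. By integration by parts, the
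left-hand side has mean zero under $\Pi(\mu)$. Therefore
\begin{equation}\label{eq:gibbs}
\|\Pi(\mu)\|_{p,c_\mu}^p\le C_p/C_W\qquad\text{for all }\mu\in\mP.
\end{equation}

\subsection{Free energy functional}
For signed measures, put
$Q(\alpha,\beta):=\iint W(x-y)\,\alpha(\dd x)\beta(\dd y)$ and
$Q(\alpha):=Q(\alpha,\alpha)$. This form is symmetric because $W$ is even. The
entropy and the free energy of a density $\nu\in\mP$ are
\[
\mH(\nu):=\int\nu\log\nu\,\dd x,\qquad \mF(\nu):=\mH(\nu)+\tfrac12Q(\nu).
\]
The relative entropy $\mH(\nu|\pi):=\int\nu\log(\nu/\pi)\,\dd x$ is convex in
$\nu$ and satisfies Pinsker's inequality $\mH(\nu|\pi)\ge2\|\nu-\pi\|_{\TV}^2$.

The functional $\mF$ is translation invariant. It is also bounded below: for
$\nu$ of mean zero, $\mF(\nu)\ge\mH(\nu)+\frac12C_W\int|x|^2\,\dd\nu$, which up
to an additive constant is the relative entropy with respect to a fixed
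Gaussian law.

Expanding $Q(\nu-\mu)$ and using $\log\Pi(\mu)=-W*\mu-\log Z(\mu)$, we obtain
for every $\mu\in\mP$ the identity
\begin{equation}\label{eq:identity}
\mF(\nu)=\mH(\nu|\Pi(\mu))+\tfrac12Q(\nu-\mu)+J(\mu),
\end{equation}
in which $J(\mu):=-\log Z(\mu)-\frac12Q(\mu)$ does not depend on $\nu$. The
middle term has no definite sign in general, but it is of second order.

\begin{lemma}\label{l:Q}
If $\alpha_0,\alpha_1,\beta_0,\beta_1\in\mK(c,K)$ and $L:=A(1+K)^{2k}$, then
\[
|Q(\alpha_1-\alpha_0,\beta_1-\beta_0)|
\le L\,\mW_2(\alpha_0,\alpha_1)\,\mW_2(\beta_0,\beta_1).
\]
\end{lemma}

\begin{proof}
Let $(\xi_0,\xi_1)$ and $(\eta_0,\eta_1)$ be $\mW_2$-optimal couplings of
$(\alpha_0,\alpha_1)$ and $(\beta_0,\beta_1)$, independent of each other. Set
$\xi_u=(1-u)\xi_0+u\xi_1$, and define $\eta_v$ likewise. Then
\[
Q(\alpha_1-\alpha_0,\beta_1-\beta_0)
=\E\int_0^1\!\!\int_0^1\partial_u\partial_vW(\xi_u-\eta_v)\,\dd u\,\dd v.
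\]
The absolute value of the integrand is at most
\[
A\cdot(1+|\xi_u-c|)^k|\xi_1-\xi_0|\cdot(1+|\eta_v-c|)^k|\eta_1-\eta_0|.
\]
The two random factors are independent. By the Cauchy--Schwarz and Minkowski
inequalities, their expectations are at most $(1+K)^k\mW_2(\alpha_0,\alpha_1)$
and $(1+K)^k\mW_2(\beta_0,\beta_1)$.
\end{proof}

We combine this with the following classical fact.

\begin{proposition*}[McCann \cite{MC}; see {\cite[Proposition 9.3.9]{AGS}}]
Let $(\xi_0,\xi_1)$ be a $\mW_2$-optimal coupling of two probability densities
$\nu,\sigma$ with finite second moments and finite entropies. For
$\theta\in[0,1]$, the law of $(1-\theta)\xi_0+\theta\xi_1$ has a density, whose
entropy is at most $(1-\theta)\mH(\nu)+\theta\mH(\sigma)$.
\end{proposition*}

\begin{lemma}\label{l:gap}
Let $\mu,\nu,\sigma\in\mK(c,K)$, where $\nu$ and $\sigma$ have finite entropies
and the same mean. With $L$ as above and
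$\theta=\theta(K):=C_W/(2C_W+4L)$, we have
\[
\theta\Bigl(\mF(\nu)-\mF(\sigma)+\tfrac14C_W\mW_2^2(\nu,\sigma)\Bigr)
\le\mH(\nu|\Pi(\mu))+2L\,\mW_2^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Put $w=\mW_2(\nu,\sigma)$ and $\varepsilon=\mW_2(\mu,\nu)$. Let $(\xi_0,\xi_1)$
be an optimal coupling of $(\nu,\sigma)$, let $(\eta_0,\eta_1)$ be an
independent copy, and let $\sigma_\theta$ be the law of
$\xi_\theta=(1-\theta)\xi_0+\theta\xi_1$. As the means agree,
$\E|(\xi_1-\eta_1)-(\xi_0-\eta_0)|^2=2w^2$. We apply the uniform convexity of
$W$ to $Q(\sigma_\theta)=\E W(\xi_\theta-\eta_\theta)$ and McCann's inequality
to $\mH(\sigma_\theta)$. This gives
\[
\mF(\nu)-\mF(\sigma_\theta)
\ge\theta\bigl(\mF(\nu)-\mF(\sigma)\bigr)+\tfrac12C_W\theta(1-\theta)w^2.
\]
Next, $\sigma_\theta\in\mK(c,K)$ and
$\mW_2(\mu,\sigma_\theta)\le\varepsilon+\theta w$. Since
$\mH(\sigma_\theta|\Pi(\mu))\ge0$, identity~\eqref{eq:identity} and
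Lemma~\ref{l:Q} yield
\begin{align*}
\mF(\nu)-\mF(\sigma_\theta)
&\le\mH(\nu|\Pi(\mu))+\tfrac12L\varepsilon^2+\tfrac12L(\varepsilon+\theta w)^2\\
&\le\mH(\nu|\Pi(\mu))+2L\varepsilon^2+L\theta^2w^2.
\end{align*}
Compare the two bounds, noting that
$\frac12C_W(1-\theta)-L\theta=\frac14C_W$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

The diffusion enters only through two propositions. We state them now, derive
the theorem, and prove them in \S\ref{ss:moments} and \S\ref{ss:averaging}.

\begin{proposition}\label{p:moments}
There are constants $K_p$, depending only on $p$, $d$, $C_W$ and $P$, such that
almost surely, for every $p\ge1$,
\[
\limsup_{t\to\infty}\|\mu_t\|_{p,c_t}\le K_p.
\]
Moreover, almost surely, $|c_t|=O(\log t)$ and $|X_t|=O(t^\varepsilon)$ for
every $\varepsilon>0$.
\end{proposition}

Recall the notation~\eqref{eq:def-nu}. Proposition~\ref{p:moments}
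and~\eqref{eq:gibbs} imply, for every $p$,
\begin{equation}\label{eq:crude}
\|\mu_t\|_{p,0}=O(\log t),\qquad\|\nu_n\|_{p,0}=O(\log n).
\end{equation}

\begin{proposition}\label{p:averaging}
Almost surely, $\mD(m_n,\nu_n)=O(n^{-1/(16d)})$.
\end{proposition}

Set $\gamma_n:=(2n+1)/(n+1)^2$, so that $1/n\le\gamma_n\le2/n$ for $n\ge2$.
Directly from the definitions,
\begin{equation}\label{eq:step}
\nu_{n+1}=\nu_n+\gamma_n(\pi_n-\nu_n),\qquad
\|\mu_t-m_n\|_{\TV}\le\gamma_n\quad\text{for }t\in I_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a trajectory for which both propositions hold. By \eqref{eq:interp}
and~\eqref{eq:crude},
\[
\mW_{2k}(m_n,\nu_n)\to0,\qquad
\mW_2(m_n,\nu_n)=O(n^{-\delta}),\quad\text{where }\delta:=1/(80d).
\]
In view of Proposition~\ref{p:moments} and \eqref{eq:gibbs}, there are
therefore a deterministic $K$ and a random $n_0\ge2$ such that
\begin{equation}\label{eq:inK}
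m_n,\ \nu_n,\ \pi_n\in\mK(c_{n^2},K)\qquad\text{for }n\ge n_0.
\end{equation}
Each $\pi_j$ has finite entropy, and by convexity so does $\nu_n$. For
$n\ge n_0$ we may thus define the finite nonnegative numbers
\[
E_n:=\mF(\nu_n)-\inf_{l\ge n_0}\mF(\nu_l),\qquad h_n:=\mH(\nu_n|\pi_n).
\]

\emph{Step 1: decrease of energy.}
By convexity, $\mH(\nu_{n+1}|\pi_n)\le(1-\gamma_n)h_n$. Apply
\eqref{eq:identity} with $\mu=m_n$ to both $\nu_{n+1}$ and $\nu_n$. Using
Lemma~\ref{l:Q} and $\mW_2(\pi_n,\nu_n)\le2K$, we find
\begin{equation}\label{eq:descent}
\begin{aligned}
E_{n+1}-E_n&\le-\gamma_nh_n+\gamma_nQ(\pi_n-\nu_n,\nu_n-m_n)
+\tfrac12\gamma_n^2Q(\pi_n-\nu_n)\\
&\le-h_n/n+O(n^{-1-\delta}).
\end{aligned}
\end{equation}
For $l\ge n_0$, let $\sigma$ be the translate of $\nu_l$ that has the same mean
as $\nu_n$. By~\eqref{eq:inK}, the means of $\nu_l$ and $\nu_n$ lie within $K$
of $c_{l^2}$ and $c_{n^2}$ respectively, so $\sigma\in\mK(c_{n^2},3K)$. Apply
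Lemma~\ref{l:gap} to $(m_n,\nu_n,\sigma)$ and take the supremum over $l$. With
$\theta=\theta(3K)$, this gives
\begin{equation}\label{eq:gap}
\theta E_n\le h_n+O(n^{-\delta}).
\end{equation}

\emph{Step 2: finite length.}
Let $b:=\frac12\min(\theta,\delta)$. From \eqref{eq:descent}
and~\eqref{eq:gap},
\begin{align*}
(n+1)^bE_{n+1}-n^bE_n&\le(n+1)^b(E_{n+1}-E_n)+bn^{b-1}E_n\\
&\le-\tfrac12n^{b-1}h_n+O(n^{b-1-\delta}).
\end{align*}
The errors are summable and $E_n\ge0$, so $\sum n^{b-1}h_n<\infty$.
By~\eqref{eq:step} and the inequalities of Pinsker and Cauchy--Schwarz,
\[
\sum_{j\ge n}\|\nu_{j+1}-\nu_j\|_{\TV}\le\sum_{j\ge n}\frac{2\sqrt{h_j}}{j}
\le2\Bigl(\sum_{j\ge n}j^{b-1}h_j\Bigr)^{1/2}
\Bigl(\sum_{j\ge n}j^{-1-b}\Bigr)^{1/2}=O(n^{-b/2}).
\]
Hence $\nu_n$ converges in total variation to a probability measure
$\nu_\infty$, and for $t\in I_n$,
\begin{equation}\label{eq:D-rate}
\mD(\mu_t,\nu_\infty)\le\gamma_n+\mD(m_n,\nu_n)+\|\nu_n-\nu_\infty\|_{\TV}
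=O(t^{-b/4}).
\end{equation}

\emph{Step 3: the limit is a fixed point.}
The convergent sequence $(\nu_n)$ is tight, and by~\eqref{eq:inK} the ball of
radius $2K$ about $c_{n^2}$ has $\nu_n$-mass at least $3/4$. So the centers
$c_{n^2}$ are bounded. By Proposition~\ref{p:moments}, every moment of $m_n$ is
then bounded in $n$. Since $m_n\to\nu_\infty$ weakly, it follows that
$\nu_\infty\in\mP$ and that $W*m_n\to W*\nu_\infty$ pointwise.
By~\eqref{eq:convex} and dominated convergence, $\pi_n\to\Pi(\nu_\infty)$ in
total variation. The averages $\nu_n$ have the same limit, so
$\nu_\infty=\Pi(\nu_\infty)$.

\emph{Step 4: uniqueness.}
Let $\nu,\sigma\in\mP$ be fixed points of $\Pi$ of mean zero. They have finite
entropies and lie in a common set $\mK(0,K')$. Lemma~\ref{l:gap} with $\mu=\nu$
gives
\[
\mF(\nu)-\mF(\sigma)+\tfrac14C_W\mW_2^2(\nu,\sigma)\le0.
\]
Exchanging $\nu$ and $\sigma$ and adding, we get $\nu=\sigma$.

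The map $\Pi$ commutes with the isometries of $\Rd$. So Step~3 provides a fixed
point $\rho_\infty$ of mean zero, with $\nu_\infty=\rho_\infty(\cdot-c_\infty)$
and $c_\infty$ the mean of $\nu_\infty$. Being unique, $\rho_\infty$ is
deterministic and spherically symmetric. Finally, \eqref{eq:interp},
\eqref{eq:crude} and \eqref{eq:D-rate} give \eqref{eq:rate} with $a=b/9$.
\end{proof}

\begin{remark}
The convergence of the centers, a separate theorem in~\cite{KK}, follows:
by \eqref{eq:convex} and~\eqref{eq:rate},
$C_W|c_t-c_\infty|\le|\nabla W*\mu_t(c_\infty)|\to|\nabla W*\rho_\infty(0)|=0$.
\end{remark}

\subsection{Center-drift and moment estimates}\label{ss:moments}

\begin{proof}[Proof of Proposition~\ref{p:moments}]
Let $R_t:=X_t-c_t$. The center solves $\int_0^t\nabla W(c_t-X_s)\,\dd s=0$. By
the implicit function theorem it is $C^1$ for $t>0$, with
\[
\dot c_t=\frac1t\bigl(\nabla^2W*\mu_t(c_t)\bigr)^{-1}\nabla W(R_t).
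\]
By spherical symmetry and convexity, $\nabla W(R_t)$ is a nonnegative multiple
of $R_t$. Hence
\begin{equation}\label{eq:center}
R_t\cdot\dot c_t\ge0,\qquad|\dot c_t|\le\frac{A(1+|R_t|)^k}{C_W\,t}.
\end{equation}
It is enough to consider integers $p\ge2$. In It\^o's formula for $|R_t|^p$,
the term containing $\dot c_t$ is nonpositive by~\eqref{eq:center}, and the
rest of the drift is bounded by~\eqref{eq:lyap}. Thus, for $t\ge1$,
\begin{equation}\label{eq:ito}
|R_t|^p+C_W\int_1^t|R_s|^p\,\dd s\le|R_1|^p+C_pt+N_t,
\end{equation}
where $N_t:=\sqrt2\,p\int_1^t|R_s|^{p-2}R_s\cdot\dd B_s$.

Let $S_t$ be $t$ plus the maximum over $[1,t]$ of the left-hand side
of~\eqref{eq:ito}. Then
\[
\langle N\rangle_t=2p^2\int_1^t|R_s|^{p-2}|R_s|^p\,\dd s
\le\frac{2p^2}{C_W}\,S_t^{2-2/p}.
\]
By the Dambis--Dubins--Schwarz theorem, $N_t=\beta_{\langle N\rangle_t}$ for a
Brownian motion $\beta$. Almost surely, $\max_{v\le u}|\beta_v|=O(u^\lambda)$
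as $u\to\infty$, for each $\lambda>1/2$. Choosing $\lambda$ with
$\lambda(2-2/p)<1$, we get $\max_{1\le s\le t}|N_s|=o(S_t)$. Now
\eqref{eq:ito} gives $S_t\le(C_p+1)t+o(S_t)$. So almost surely, for large $t$,
\begin{equation}\label{eq:R}
|R_t|^p+C_W\int_1^t|R_s|^p\,\dd s\le(C_p+2)\,t.
\end{equation}

By \eqref{eq:center} and \eqref{eq:R} with $p=k$, there are a deterministic $C$
and a random $t_0\ge1$ such that $\int_s^{2s}|\dot c_u|\,\dd u\le C$ for all
$s\ge t_0$. Therefore
\[
|c_t-c_s|\le C\bigl(1+\log_2(t/s)\bigr)\qquad\text{for }t\ge s\ge t_0.
\]
In particular $|c_t|=O(\log t)$. As $p$ is arbitrary in~\eqref{eq:R}, we also
obtain $|X_t|=O(t^\varepsilon)$. Lastly, writing $X_s-c_t=R_s+(c_s-c_t)$ for
$s\ge t_0$, we have
\[
\|\mu_t\|_{p,c_t}^p\le\frac1t\int_0^{t_0}|X_s-c_t|^p\,\dd s
+\frac{2^p}t\int_{t_0}^t|R_s|^p\,\dd s
+(2C)^p\int_0^1\Bigl(1+\log_2\frac1u\Bigr)^p\dd u.
\]
The first term tends to zero, the second is eventually at most
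$2^p(C_p+2)/C_W$, and the third is a finite constant.
\end{proof}

\subsection{Averaging estimate}\label{ss:averaging}

We use a standard property of Langevin diffusions~\cite[\S2.2]{Royer}: if
$U\in C^2(\Rd)$ is uniformly convex, then
$\dd Y_t=\sqrt2\,\dd B_t-\nabla U(Y_t)\,\dd t$ has a unique global strong
solution, and the probability measure proportional to $e^{-U}$ is invariant.

\begin{proof}[Proof of Proposition~\ref{p:averaging}]
Add to the probability space i.i.d.\ uniform variables $\zeta_0,\zeta_1,\dots$,
independent of $B$. Let $\mG_j$ be generated by $(B_s)_{s\le j^2}$ and
$(\zeta_i)_{i<j}$. Use $\zeta_j$ to draw a point $Y_{j^2}$ whose law given
$\mG_j$ is $\pi_j$, and continue with the Brownian motion that drives $X$:
\[
\dd Y_t=\sqrt2\,\dd B_t-\nabla W*m_j(Y_t)\,\dd t,\qquad t\in I_j.
\]
For each $t\in I_j$, the point $Y_t$ is $\mG_{j+1}$-measurable, and by
invariance its law given $\mG_j$ is $\pi_j$. We compare both $m_n$ and $\nu_n$
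with
\[
\tilde m_n:=\frac1{n^2}\int_0^{n^2}\delta_{Y_t}\,\dd t.
\]

\emph{Step 1: $\tilde m_n$ is close to $m_n$.}
The noise cancels in $X-Y$. By uniform convexity, for almost every $t\in I_j$,
\[
\frac{\dd}{\dd t}|X_t-Y_t|\le-C_W|X_t-Y_t|+e_t,\qquad
e_t:=|\nabla W*(\mu_t-m_j)(X_t)|.
\]
By \eqref{eq:step} and Proposition~\ref{p:moments}, uniformly in $t\in I_j$,
\[
e_t\le2\gamma_j\max_{s\le t}|\nabla W(X_t-X_s)|=O(j^{-1/2}).
\]
By \eqref{eq:gibbs} with $p=4$ and the Borel--Cantelli lemma, almost surely
$|Y_{j^2}-c_{j^2}|=O(\sqrt j)$. The same bound holds for $|X_{j^2}-c_{j^2}|$ by
Proposition~\ref{p:moments}. Integrating over $I_j$, we get
\[
C_W\int_{I_j}|X_t-Y_t|\,\dd t\le|X_{j^2}-Y_{j^2}|+\int_{I_j}e_t\,\dd t
=O(\sqrt j).
\]
Hence
$\mD(m_n,\tilde m_n)\le n^{-2}\int_0^{n^2}|X_t-Y_t|\,\dd t=O(n^{-1/2})$.

\emph{Step 2: $\tilde m_n$ is close to $\nu_n$.}
For a fixed Borel set $M$,
\[
n^2\bigl(\tilde m_n(M)-\nu_n(M)\bigr)
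=\sum_{j<n}\int_{I_j}\bigl(\mathbf 1_M(Y_t)-\pi_j(M)\bigr)\,\dd t
\]
is a sum of $n$ martingale differences, each bounded by $2n$. The
Azuma--Hoeffding inequality gives
\[
\mathbb P\bigl(|\tilde m_n(M)-\nu_n(M)|>n^{-1/4}\bigr)\le2e^{-\sqrt n/8}.
\]
Let $r:=\lceil n^{1/(16d)}\rceil$, and divide $[-r,r)^d$ into
$(2r^2)^d=O(n^{1/8})$ cubes of side $1/r$. By the Borel--Cantelli lemma, almost
surely for large $n$, all these cubes satisfy
$|\tilde m_n(M)-\nu_n(M)|\le n^{-1/4}$. Couple the mass
$\min(\tilde m_n(M),\nu_n(M))$ inside each cube $M$, and couple what remains
arbitrarily. This shows that
\[
\mD(\tilde m_n,\nu_n)\le\frac{\sqrt d}r+O(n^{-1/8})+\nu_n(\{|x|\ge r\}).
\]
By~\eqref{eq:crude}, the last term is $O(r^{-2}\log^2n)$. The right-hand side
is thus $O(1/r)$, and together with Step~1 this proves the proposition.
\end{proof}

\section*{Appendix: Existence and uniqueness}

The drift in~\eqref{eq:sde} equals $-\int_0^1\nabla W(X_t-X_{ut})\,\dd u$. In
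this form it has no singularity at $t=0$: it is a non-anticipating functional
of the path, Lipschitz for the uniform norm on bounded sets. Picard iteration
gives a unique adapted solution on a maximal interval $[0,\tau)$, with
$\tau>0$, and this solution is unbounded if $\tau<\infty$.

Fix $0<s<T$ and condition on the past at time $s$, on the event $\{\tau>s\}$.
The computation leading to~\eqref{eq:ito}, with $p=2$ and initial time $s$,
gives
\[
|R_t|^2\le V_t:=|R_s|^2+C_2T+2\sqrt2\int_s^tR_u\cdot\dd B_u,
\qquad s\le t<\min(\tau,T).
\]
Stop $V$ at time $T$ or when $|X|$ reaches $n$, whichever comes first. The
result is a nonnegative local martingale, so it exceeds a level $\ell$ with
probability at most $V_s/\ell$. Letting $n\to\infty$ and then $\ell\to\infty$,
we see that $R$ is almost surely bounded on $[s,\min(\tau,T))$.
By~\eqref{eq:center}, so are the center and $X$. Hence $\tau\ge T$ almost
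surely on $\{\tau>s\}$. Letting $s\to0$ and $T\to\infty$ gives $\tau=\infty$.

\begin{thebibliography}{99}

\bibitem{ADKT} \textsc{Aleksian A., Del Moral P., Kurtzmann A. \& Tugaut J.}
(2023), Self-interacting diffusions: long-time behaviour and exit-problem in
the convex case, arXiv:2303.14997.

\bibitem{AGS} \textsc{Ambrosio L., Gigli N. \& Savar\'e G.} (2008),
\textit{Gradient Flows in Metric Spaces and in the Space of Probability
Measures}, 2nd edition, Birkh\"auser.

\bibitem{BLR} \textsc{Bena\"im M., Ledoux M. \& Raimond O.} (2002),
Self-interacting diffusions, \textit{Probab. Theory Related Fields}
\textbf{122}, 1--41.

\bibitem{BR} \textsc{Bena\"im M. \& Raimond O.} (2005), Self-interacting
diffusions III: symmetric interactions, \textit{Ann. Probab.} \textbf{33},
1716--1759.

\bibitem{CMV} \textsc{Carrillo J.A., McCann R.J. \& Villani C.} (2003), Kinetic
equilibration rates for granular media and related equations: entropy
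dissipation and mass transportation estimates, \textit{Rev. Mat. Iberoam.}
\textbf{19}, 971--1018.

\bibitem{CRW} \textsc{Chen F., Ren Z. \& Wang S.} (2022), Entropic fictitious
play for mean field optimization problem, arXiv:2202.05841.

\bibitem{DJL} \textsc{Du K., Jiang Y. \& Li J.} (2021), Empirical approximation
to invariant measures for McKean--Vlasov processes: mean-field interaction vs
self-interaction, arXiv:2112.14112.

\bibitem{D} \textsc{Dudley R.M.} (1969), The speed of mean Glivenko--Cantelli
convergence, \textit{Ann. Math. Statist.} \textbf{40}, 40--50.

\bibitem{DR} \textsc{Durrett R.T. \& Rogers L.C.G.} (1992), Asymptotic behavior
of Brownian polymers, \textit{Probab. Theory Related Fields} \textbf{92},
337--349.

\bibitem{KK} \textsc{Kleptsyn V. \& Kurtzmann A.} (2012), Ergodicity of
self-attracting motion, \textit{Electron. J. Probab.} \textbf{17}, no.~50,
1--37; arXiv:1005.5632.

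\bibitem{AK} \textsc{Kurtzmann A.} (2007), The ODE method for some
self-interacting diffusions on non-compact spaces, arXiv:0705.4245.

\bibitem{LM} \textsc{Lascu R.-A. \& Majka M.B.} (2025), Non-convex entropic
mean-field optimization via Best Response flow, arXiv:2505.22760.

\bibitem{LZ} \textsc{Lavenant H. \& Zanella G.} (2024), Convergence rate of
random scan Coordinate Ascent Variational Inference under log-concavity,
arXiv:2406.07292.

\bibitem{L} \textsc{{\L}ojasiewicz S.} (1984), Sur les trajectoires du gradient
d'une fonction analytique, \textit{Seminari di Geometria 1982--1983}, Univ.
Bologna, 115--117.

\bibitem{MC} \textsc{McCann R.J.} (1997), A convexity principle for interacting
gases, \textit{Adv. Math.} \textbf{128}, 153--179.

\bibitem{R} \textsc{Raimond O.} (1997), Self-attracting diffusions: case of the
constant interaction, \textit{Probab. Theory Related Fields} \textbf{107},
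177--196.

\bibitem{Royer} \textsc{Royer G.} (2007), \textit{An Initiation to Logarithmic
Sobolev Inequalities}, SMF/AMS Texts and Monographs \textbf{14}.

\end{thebibliography}

\end{document}
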